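\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath}
\usepackage{fullpage, bbm}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bbmo}{\mathbbm{1}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{A short proof of the criterion for universal derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C35, 32S22, 14N20}
\keywords{Free multiarrangement, Universal derivation, Irreducible arrangement}

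\begin{abstract}
Abe, Maehara, R\"ohrle, and Wiesner characterized the universal derivations of an irreducible multiarrangement by two conditions: freeness with equal exponents, and criticality. We derive their theorem from one application of the rank--nullity formula, without using any result from the theory of arrangements. The proof shows in addition that the criticality condition is redundant. We also give a short proof of their classification in rank two, in which a $2\times2$ determinant replaces the theory of multiplicity lattices.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to produce elements of the derivation module of a multiarrangement is to differentiate a derivation which has higher order of contact with the hyperplanes. Yoshinaga \cite{Y0} showed that for Coxeter arrangements whole bases arise in this manner from a single vector field. Wakamiko \cite{W} formalized the relevant property under the name universality, and Abe, R\"ohrle, Stump, and Yoshinaga \cite{ARSY} carried the notion over to arbitrary arrangements.

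Throughout, $\K$ is a field of characteristic zero, $V=\K^\ell$ with $\ell\ge1$, $S=\K[x_1,\ldots,x_\ell]$, and $\Der_S=\bigoplus_i S\partial_{x_i}$. We fix a central essential arrangement $\A$ in $V$ and a multiplicity $m:\A\to\Z_{\ge0}$. The derivation module $D(\A,m)$ is recalled in \eqref{eq:D}. We write $\bbmo$ for the constant multiplicity $1$. For $\varphi\in\Der_S$ and $\theta=\sum_i f_i\partial_{x_i}$, put $\nabla_\varphi\theta\coloneqq\sum_i\varphi(f_i)\partial_{x_i}$.

\begin{defn}\label{def:universal}
A homogeneous $\theta\in D(\A,m+\bbmo)$ is \emph{$m$-universal} if the $S$-linear map
$$
\Phi_\theta:\Der_S\to D(\A,m),\qquad \varphi\mapsto\nabla_\varphi\theta,
$$
is bijective, that is, if $\nabla_{\partial_{x_1}}\theta,\ldots,\nabla_{\partial_{x_\ell}}\theta$ is an $S$-basis of $D(\A,m)$.
\end{defn}

The main theorem of Abe, Maehara, R\"ohrle, and Wiesner \cite[Thm.~1.2]{AMRW} is the equivalence of (1) and (2) below; for criticality see Definition \ref{def:critical}. Our proof passes through condition (3), whose sufficiency appears to be new.

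\begin{theorem}\label{thm:main}
Suppose that $\A$ is irreducible, and let $0\ne\theta\in D(\A,m+\bbmo)$ be homogeneous of degree $d+1$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\theta$ is $m$-universal;
\item[(2)] $(\A,m)$ is free with exponents $(d,\ldots,d)$, and $(\A,m+\bbmo)$ is $(d+1)$-critical;
\item[(3)] $(\A,m)$ is free with exponents $(d,\ldots,d)$.
\end{itemize}
\end{theorem}

In \cite{AMRW} the two directions are treated separately. The passage from (2) to (1) is a computation in coordinates. The passage from (1) to (2) takes most of the work: it combines an isomorphism $D(\A,\bbmo)\simeq D(\A,m+\bbmo)$, the uniqueness of the Euler derivation for irreducible arrangements, and Saito's criterion, see \cite[Prop.~2.7, Cor.~2.8, Lem.~3.1]{AMRW}. We need none of these three ingredients. Instead, we sort the hyperplanes according to whether or not the derivation annihilates their defining form. Under (3), a dimension count shows that this partition decomposes $\A$ as a product, so it is trivial. Both directions follow from this.

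Some elementary steps are borrowed. The Leibniz rule computation in Lemma \ref{lem:lower} and \eqref{eq:leibniz} goes back to \cite{Y0}. The reduction to linear independence over $\K$, and the observation that a universal derivation has no excess contact with any hyperplane, occur in \cite[\S3]{AMRW}. The test derivation $Q(\A,m)\partial_v$ is used as in \cite[\S2.1]{ARSY}. For $\ell=2$, Abe \cite[\S3]{A} already uses $|\A|>2$ to show that certain covariant derivatives are non-zero. Our contribution is the dimension count.

The second main result of \cite{AMRW} concerns rank two, and it too has a short proof.

\begin{theorem}\label{thm:ranktwo}
Suppose that $\ell=2$ and $\A$ is irreducible, and let $0\ne\theta\in D(\A,m+\bbmo)$ be homogeneous of degree $d+1$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\theta$ is $m$-universal;
\item[(2)] $m+\bbmo$ is balanced and $\exp(\A,m+\bbmo)=(d+1,\,d+|\A|-1)$;
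\item[(3)] $m+\bbmo$ is balanced and $|m|=2d$.
\end{itemize}
\end{theorem}

The equivalence of (1) and (2) is \cite[Thm.~1.3]{AMRW}, where $m$ is also assumed to be balanced if $|\A|=3$. Under that assumption the implication from (2) to (1) goes back to Abe \cite[Thm.~0.2]{A}. Both papers rely on the structure theory of multiplicity lattices due to Abe and Numata \cite{AN}. We use instead a Wronskian argument of the kind familiar from the Mason--Stothers theorem.

Section \ref{sect:prelim} fixes the notation, and Section \ref{sect:proofs} contains the two proofs. In Section \ref{sect:examples} we illustrate condition (3) of Theorem \ref{thm:main} and the role of the hypotheses.

\section{Preliminaries}\label{sect:prelim}

Choose $\alpha_H\in V^*$ with kernel $H$ for each $H\in\A$. That $\A$ is \emph{essential} means that $\bigcap_{H\in\A}H=(0)$, or equivalently that the $\alpha_H$ span $V^*$. The arrangement is \emph{reducible} if $V=X\oplus Y$ for non-zero subspaces $X,Y$ such that each $H\in\A$ contains $X$ or $Y$. This says that $\A$ is a product of two arrangements in spaces of positive dimension. Otherwise $\A$ is \emph{irreducible}. For $v\in V$, let $\partial_v$ be the derivation with $\partial_v(\alpha)=\alpha(v)$ for all $\alpha\in V^*$.

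For a multiplicity $\mu:\A\to\Z_{\ge0}$, put $|\mu|\coloneqq\sum_H\mu(H)$, $Q(\A,\mu)\coloneqq\prod_H\alpha_H^{\mu(H)}$, and
\begin{equation}\label{eq:D}
D(\A,\mu)\coloneqq\{\theta\in\Der_S\mid \alpha_H^{\mu(H)}\text{ divides }\theta(\alpha_H)\text{ for all }H\in\A\}.
\end{equation}
We grade derivations by the degree of their coefficients and write $D(\A,\mu)_k$ for the part of degree $k$. If $D(\A,\mu)$ is a free $S$-module, then $(\A,\mu)$ is called \emph{free}, and the degrees of a homogeneous basis are its \emph{exponents} $\exp(\A,\mu)$. The multiplicity $\delta_H$ is $1$ at $H$ and $0$ elsewhere.

\begin{defn}[{\cite[Defs.~2.2, 2.5]{AMRW}}]\label{def:critical}
The multiarrangement $(\A,\mu)$ is \emph{$k$-critical} if $k$ is the least degree of a non-zero homogeneous element of $D(\A,\mu)$, and $D(\A,\mu+\delta_H)_k=(0)$ for all $H\in\A$. The multiplicity $\mu$ is \emph{balanced} if $2\mu(H)\le|\mu|$ for all $H\in\A$.
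\end{defn}

\begin{lemma}\label{lem:lower}
For $\varphi,\theta\in\Der_S$ and $\alpha\in V^*$ we have $(\nabla_\varphi\theta)(\alpha)=\varphi(\theta(\alpha))$. If $\theta\in D(\A,\mu+\bbmo)$, then $\nabla_\varphi\theta\in D(\A,\mu)$.
\end{lemma}

\begin{proof}
The formula is linear in $\alpha$, and for $\alpha=x_i$ it is the definition of $\nabla$. By the Leibniz rule, $\varphi$ maps $S\alpha_H^{\mu(H)+1}$ into $S\alpha_H^{\mu(H)}$.
\end{proof}

The following standard facts are needed only for Theorem \ref{thm:ranktwo}.

\begin{theorem}[{\cite{Sa}, \cite[Cor.~7, Thm.~8]{Z}}]\label{thm:saito}
Homogeneous elements $\theta_1,\ldots,\theta_\ell$ of $D(\A,\mu)$ form a basis if and only if they are $S$-independent and their degrees add up to $|\mu|$. If $\ell=2$, then $(\A,\mu)$ is free for every $\mu$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ranktwo}}\label{sect:proofs}

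\begin{proposition}\label{prop:key}
Let $\A$ be irreducible and let $(\A,m)$ be free with exponents $(d,\ldots,d)$. Then every non-zero homogeneous $\eta\in D(\A,m+\bbmo)$ of degree at most $d+1$ has degree $d+1$ and is $m$-universal.
\end{proposition}

\begin{proof}
By hypothesis, $D(\A,m)$ vanishes in degrees below $d$, the space $E\coloneqq D(\A,m)_d$ has dimension $\ell$, and every $\K$-basis of $E$ is an $S$-basis of $D(\A,m)$. So Lemma \ref{lem:lower} gives a $\K$-linear map
$$
L:V\to E,\qquad v\mapsto\nabla_{\partial_v}\eta,
$$
and both assertions follow once $L$ is injective. Put
$$
X\coloneqq\bigcap_{\eta(\alpha_H)=0}H,\qquad Y\coloneqq\bigcap_{\eta(\alpha_H)\ne0}H,
$$
where $H$ runs over $\A$ and an empty intersection is $V$. Every hyperplane of $\A$ contains $X$ or $Y$. Since $\A$ is essential and $\eta\neq0$, we have $X\cap Y=(0)$ and $Y\ne V$.

First, $\ker L\subseteq Y$. Indeed, if $\eta(\alpha_H)\ne0$, then $\eta(\alpha_H)=\alpha_H^kf$ with $k\ge1$ and $\alpha_H\nmid f$, so
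\begin{equation}\label{eq:leibniz}
L(v)(\alpha_H)=\alpha_H^{k-1}\bigl(k\,\alpha_H(v)f+\alpha_H\,\partial_v(f)\bigr).
\end{equation}
Reducing the bracket modulo $\alpha_H$, we see that $L(v)=0$ forces $\alpha_H(v)=0$.

Second, $\dim\im L\le\dim X$. Indeed, the forms $\alpha_H$ with $\eta(\alpha_H)=0$ span the annihilator of $X$ in $V^*$, and every $L(v)$ kills them by Lemma \ref{lem:lower}. Hence $\im L$ lies in $\sum_{u\in X}S\partial_u$, a free $S$-module of rank $\dim X$. A $\K$-basis of $\im L$ extends to a $\K$-basis of $E$, so it is $S$-independent and has at most $\dim X$ elements.

Therefore
$$
\ell=\dim\im L+\dim\ker L\le\dim X+\dim Y,
$$
and so $V=X\oplus Y$. As $\A$ is irreducible and $Y\ne V$, we get $Y=(0)$. Thus $\ker L=(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (1) and (2) implies (3) by definition, and (3) implies (1) by Proposition \ref{prop:key}. It remains to derive criticality from (3).

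By Proposition \ref{prop:key}, the least degree occurring in $D(\A,m+\bbmo)$ is $\deg\theta=d+1$. Suppose that $0\ne\eta\in D(\A,m+\bbmo+\delta_H)_{d+1}$ for some $H\in\A$. The same proposition shows that $\eta$ is $m$-universal, so Lemma \ref{lem:lower} gives
$$
D(\A,m)=\Phi_\eta(\Der_S)\subseteq D(\A,m+\delta_H).
$$
This is false: for $v\notin H$, the derivation $Q(\A,m)\partial_v$ lies in the first module but not in the last.
\end{proof}

We turn to rank two.

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Put $n\coloneqq|\A|$. Then $n\ge3$, because $\A$ is essential and irreducible.

Assume (1). Then $\exp(\A,m)=(d,d)$, and $|m|=2d$ by Theorem \ref{thm:saito}. By Theorem \ref{thm:main}, the smaller exponent of $(\A,m+\bbmo)$ is $d+1$, so the other one is $|m|+n-(d+1)=d+n-1$. For $H\in\A$ and $0\ne v\in H$, the derivation $\alpha_H^{-m(H)}Q(\A,m)\partial_v$ lies in $D(\A,m)$, so its degree $2d-m(H)$ is at least $d$. Hence $2(m(H)+1)\le2d+2\le|m+\bbmo|$, and (2) holds.

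Condition (2) implies (3), since the exponents of $(\A,m+\bbmo)$ add up to $|m|+n$.

Assume (3). Write $\theta=f\partial_x+g\partial_y$ in coordinates $x,y$ chosen so that $f\ne0$. The derivations $\nabla_{\partial_x}\theta$ and $\nabla_{\partial_y}\theta$ lie in $D(\A,m)_d$, and $2d=|m|$. By Theorem \ref{thm:saito}, (1) follows if their determinant $J\coloneqq f_xg_y-f_yg_x$ is non-zero. Euler's identity gives
$$
(d+1)(fg_x-gf_x)=-yJ,\qquad (d+1)(fg_y-gf_y)=xJ.
$$
So if $J=0$, then $g/f$ is constant, and $\theta=f\partial_v$ for some $0\ne v\in V$. In this case $\alpha_H^{m(H)+1}$ divides $f$ whenever $v\notin H$. At most one line of $\A$ contains $v$, and $m+\bbmo$ is balanced. Thus
$$
d+1=\deg f\ge\sum_{H\not\ni v}(m(H)+1)\ge\frac{|m+\bbmo|}{2}=d+\frac n2,
$$
which contradicts $n\ge3$.
\end{proof}

\section{Examples}\label{sect:examples}

For irreducible $\A$, Theorem \ref{thm:main} says that an $m$-universal derivation exists exactly when $(\A,m)$ is free with exponents $(d,\ldots,d)$ for some $d$ and $D(\A,m+\bbmo)_{d+1}\ne(0)$. The multiplicities $m+\bbmo+\delta_H$ need not be examined. For instance, the computations of their exponents can be omitted from the existence proofs for the deleted $A_3$ and the $A_3$ arrangement in \cite[Thms.~1.5, 1.6]{AMRW}.

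\begin{example}
Let $\A$ be an irreducible real Coxeter arrangement with Coxeter number $h$ and exponents $1=e_1\le\cdots\le e_\ell$, and let $m$ be the constant multiplicity $2k$. Terao \cite{T} proved that $(\A,m)$ and $(\A,m+\bbmo)$ are free with exponents $(kh,\ldots,kh)$ and $(kh+e_1,\ldots,kh+e_\ell)$, respectively. By Theorem \ref{thm:main}, these numbers alone imply that a basis element of $D(\A,m+\bbmo)$ of degree $kh+1$ is $m$-universal. This recovers the existence of the vector fields used in \cite{Y0}.
\end{example}

\begin{example}
Irreducibility is needed in Theorem \ref{thm:main}. For $Q(\A,\bbmo)=xy$ and $m\equiv0$, the derivation $\theta=x\partial_x$ satisfies (3) with $d=0$, but $\nabla_{\partial_y}\theta=0$.

Nor can (3) be weakened to the equation $|m|=\ell d$. Take $Q(\A,m+\bbmo)=x^3y(x-y)$ and $\theta=y(x-y)\partial_y\in D(\A,m+\bbmo)$. Then $\A$ is irreducible and $|m|=2=2d$, but $\theta$ is not $m$-universal, since the image of $\Phi_\theta$ lies in $S\partial_y$. This also shows that balancedness cannot be dropped from Theorem \ref{thm:ranktwo}(3).
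\end{example}

\end{document}
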